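\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{rmk}{{\sc Remark}}[section]
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prob}{\stackrel{p}{\longrightarrow}}
\newcommand{\dist}{\stackrel{d}{\longrightarrow}}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1.}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{\Large\bf Can Aalen-Johansen Processes Be Bootstrapped\\ at a Guaranteed Level?\\
Finite Sample Tests, Bands and Two Impossibility Theorems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests and confidence bands for cumulative incidence functions are usually calibrated by
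resampling the Aalen-Johansen process, with an asymptotic justification only. We construct
bootstrap critical values that keep the level at every sample size and have the same limit as
those of Lin's wild bootstrap. The guarantee holds for all cause-specific hazards and for unknown
censoring and truncation mechanisms, which may differ between the independent individuals. It
covers simultaneous bands and tests of Kolmogorov-Smirnov, Cram\'er-von Mises and Pepe type for
equal or ordered cumulative incidence functions, without loss of local asymptotic power.
A second version keeps the level in the entire multiplicative intensity model and is
asymptotically lossless at one prescribed censoring pattern. We also prove that no procedure
combines the strengths of both versions, and that a test whose size is constant on the
hypothesis of equality has no power against any alternative.
\end{abstract}

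\noindent{\bf Keywords:} Aalen-Johansen estimator; Competing risks; Confidence band; Finite
sample level; Left-truncation; Right-censoring; Similar test; Wild bootstrap.

\section{Introduction}

In a competing risks study each individual leaves an initial state for one of several absorbing
states. The probability of having reached a given one of them by time $s$ is the cumulative
incidence function (CIF). From censored and truncated data it is estimated by the method of Aalen
and Johansen (1978). The Gaussian limit of this estimator depends on all hazards and on the
censoring, so that critical values are commonly obtained from the multiplier technique of Lin (1997).

Beyersmann et al.\ (2013) proved the consistency of this technique for general multipliers. Dobler
and Pauly (2014), the starting point of the present work, showed that exchangeably weighted
versions have a wrong limit covariance. They repaired this by studentization for a test of
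ordered CIFs, and left open which alternatives to the wild bootstrap exist for the hypothesis of
equal CIFs. Later work added moment approximations (Dobler and Pauly, 2017), data-dependent
multipliers (Dobler et al., 2017), multi-state models (Bluhmki et al., 2018) and recalibrated bands
for cumulative hazards (Lin et al., 2026). A main aim throughout is to bring the actual level
close to the nominal one. The theorems, however, concern limits along a fixed distribution, and
they give no protection at a given sample size $n$. For instance, Lin's band for the first CIF
$F_1$ collapses to the zero function if no event of type~1 is observed. Its coverage probability
thus tends to zero as $F_1(t)\downarrow0$, whatever $n$ is.

The published finite sample methods that we know of deal with a single risk. Fay et al.\ (2013)
give pointwise intervals and prove their coverage for uncensored and progressively Type~II
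censored data; see Fay et al.\ (2026) for two samples. Bitouz\'e et al.\ (1999) prove an
exponential inequality for the Kaplan-Meier estimator, and Hultberg et al.\ (2026) obtain bands
when the censoring distribution is known. Competing risks pose an extra difficulty: two groups
with the same first CIF may differ in both hazards and in their censoring. The null hypothesis
then implies neither exchangeability nor a common hazard.

We show that
\begin{itemize}
\item[(1)] for independent individuals, every Lipschitz functional of the one- or two-sample
Aalen-Johansen process has a bootstrap critical value of guaranteed level that is asymptotically
equivalent to Lin's,
\item[(2)] the level can be guaranteed under arbitrary predictable censoring as well, with
equivalence at any one censoring pattern chosen in advance, but not at all patterns at once, and
\item[(3)] the level has to be an upper bound, since all similar tests for equal CIFs are trivial.
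\end{itemize}

The closest results concern the mean of bounded i.i.d.\ real variables. Romano and Wolf (2000)
showed that guaranteed coverage and asymptotic efficiency are compatible there. Vlassis and Thomas
(2026) proved the validity of a test due to Gaffke (2005), whose efficiency was established by
Ming et al.\ (2026); we use their theorem for the Pepe statistic. Martinez-Taboada and Ramdas
(2026) reach Gaussian efficiency with product martingales as in Waudby-Smith and Ramdas (2024).
Our main construction also uses such a product. Its factors follow the drift of a Brownian bridge
whose clock is the realized quadratic variation, a device known from option hedging (Bick, 1995).
We turn the product into an acceptance probability. This dominates the whole law of a slightly
perturbed Aalen-Johansen vector by a bootstrap law, for all rejection regions and levels at once.
Unlike the general recipe of Berger and Boos (1994), it needs no maximization of rejection
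probabilities over hazards and censoring mechanisms.

Section~\ref{sec:model} describes the model and a division of the data into blocks.
Section~\ref{sec:res} contains the resampling scheme, and Section~\ref{sec:tests} the resulting
bands and tests. The negative results follow in Section~\ref{sec:lim} and a discussion in
Section~\ref{sec:dis}. The Appendix collects the proofs.

\section{Notation, Model and Estimators}\label{sec:model}

We observe one or two groups of sizes $n_g$, with total size $n\ge2$, on an interval $[0,t]$. The
group superscript $(g)$ is dropped where no confusion arises. There are two risks $j=1,2$, since
further ones can be merged into the second. Their hazards $\alpha_j$ are integrable on $[0,t]$. Put
\[
A_j(s)=\int_0^s\alpha_j(u)\,du,\qquad A=A_1+A_2,\qquad S=e^{-A},\qquad F_j(s)=\int_0^sS\,dA_j .
\]
Let $Y_i$ be the predictable at-risk indicator of individual $i$, and let $N_{j;i}$ count its
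observed events of type $j$. We distinguish three nested models.
\begin{itemize}
\item[(M)] The $N^{(g)}_{j;i}$ form a multivariate counting process with intensities
$Y_i^{(g)}\alpha_j^{(g)}$. This is the multiplicative intensity model of Andersen et al.\ (1993).
Censoring may depend on the past of the whole study.
\item[(I)] In addition, the triples $(Y_i,N_{1;i},N_{2;i})$ of all $n$ individuals are independent.
Their censoring and truncation laws are arbitrary and need not agree.
\item[(R)] In addition, the triples are i.i.d.\ within groups, with a law free of $n$, and $Y_i$ is
the indicator of a random interval $(L_i,\tilde T_i]$. The function $y=\E Y_i$ is bounded away from
zero on $(0,t]$, the hazards are bounded, and $n_g/n\to p_g>0$.
\end{itemize}
Model (R) is needed for limit statements only.

With $Y=\sum_iY_i$, $N_j=\sum_iN_{j;i}$ and the Kaplan-Meier estimator $\hat S$, the Aalen-Johansen
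estimator is $\hat F_1(s)=\int_0^s\hat S(u-)Y(u)^{-1}dN_1(u)$. Our parameter is $\theta=F_1$ for one
group and $\theta=F_1^{(1)}-F_1^{(2)}$ for two groups, and $\hat\theta$ is its Aalen-Johansen
estimator. Under (R),
\begin{equation}\label{eq:clt}
W_n=\sqrt n(\hat\theta-\theta)\dist U\quad\text{on }D[0,t],
\end{equation}
where $U$ is a centered Gaussian process with continuous paths (Andersen et al., 1993,
Theorem~IV.4.2). The conditional law of Lin's wild bootstrap process converges in probability to
the same limit (Beyersmann et al., 2013, Theorem~2).

We divide the data into $B$ \emph{main blocks}, numbered $1,\dots,B$, and $B_0$ \emph{pilot blocks}.
Write $m=n/B$ and $m_g=\lfloor n_g/(B+2B_0)\rfloor$, and assume $m_g\ge1$. There are two ways to
form the blocks.
\begin{itemize}
\item \emph{Fixed blocks.} Each block consists of $m_g$ individuals from group $g$, chosen without
regard to the data. Different blocks are disjoint.
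\item \emph{Planned blocks.} Measurable functions $y_0^{(g)}:(0,t]\to[0,1]$ are specified in
advance. At time $u$ each block has $\lfloor m_gy_0^{(g)}(u)\rfloor$ places for group $g$. The
individuals at risk at $u$ fill these places in a fixed order, as far as their number allows. An
event is credited to the block in which the individual sits at that moment.
\end{itemize}
A block is \emph{complete} if, in each group and throughout $(0,t]$, its risk set is non-empty and
none of its places is vacant. Let $\hat F_b^{(g)}$ be the Aalen-Johansen estimator of $F_1^{(g)}$
computed from block $b$. It is biased, but it agrees with an unbiased random function whenever the
block is complete. The finite sample results use only the following assumption.
\begin{itemize}
\item[(F)] Either (I) holds and the blocks are fixed, or (M) holds and the blocks are planned.
\end{itemize}

\begin{lemma}\label{lem:blocks}
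Under {\rm (F)} there are, on an extension of the probability space, non-decreasing random functions
$F_b^{\circ(g)}:[0,t]\to[0,1]$ with $\E F_b^{\circ(g)}=F_1^{(g)}$ such that the tuples
$(F_b^{\circ(g)})_g$ of different blocks are independent, and $F_b^{\circ(g)}=\hat F_b^{(g)}$ if block
$b$ is complete.
\end{lemma}

\section{Resampling the Aalen-Johansen Estimator with a Check}\label{sec:res}

Fix $K\ge1$ and $\varepsilon\in(0,1]$, let $B_0\ge1$ and put $s_k=kt/K$. A vector $v\in\R^K$ is
identified with the step function that equals $v_k$ on $[s_{k-1},s_k)$ and $v_K$ at $t$. We write
$\|\cdot\|$, $|\cdot|$ and $|\cdot|_1$ for the supremum, Euclidean and $\ell_1$ norms, and
$\gamma_\Sigma$ for the density of $N(0,\Sigma)$.

Let $\hat\theta_b$ be the estimator of $\theta$ from block $b$, and let $\bar\theta$ and
$\bar F^{(g)}$ be the averages of $\hat\theta_b$ and $\hat F_b^{(g)}$ over the main blocks. Denote by
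$X_b$, $\bar X$ and $\theta_K$ the vectors of values of $\hat\theta_b$, $\bar\theta$ and $\theta$ at
$s_1,\dots,s_K$. All of them lie in $[-1,1]^K$. Let $\hat C$ and $\hat C_0$ be the empirical
covariance matrices of the $X_b$ over the main and the pilot blocks, with divisors $B$ and $B_0$.
The scheme has three steps, and all auxiliary random numbers are independent of each other and of
the data.

\medskip\noindent\emph{Step 1: wild bootstrap.} With standard normal multipliers $G_b$, a vector
$G\sim N(0,I_K)$ and the pilot mean $\bar X_0$, set
\[
W^*=\sqrt{m/B_0}\sum_{b\text{ pilot}}G_b(X_b-\bar X_0)+\sqrt2\,\varepsilon G .
\]
Given the data, $W^*\sim N(0,\Gamma)$ with $\Gamma=m\hat C_0+2\varepsilon^2I_K$.

\medskip\noindent\emph{Step 2: perturbation.} Put $V=\Gamma-m\hat C$. Let $\mathcal G$ be the event
that all blocks are complete and $V\succeq\varepsilon^2I_K$. On $\mathcal G$ draw $\eta\sim N(0,V)$;
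otherwise let $\eta=0$. Set $\tilde X=\bar X+\eta/\sqrt n$.

\medskip\noindent\emph{Step 3: check.} For a candidate $\vartheta\in[-1,1]^K$ define, along the main
blocks,
\[
Z_b=\frac{\sqrt n}{B}(X_b-\vartheta),\quad R_b=\eta+\sum_{i>b}Z_i,\quad
V_b=\Gamma-\sum_{i\le b}Z_iZ_i^T,\quad \lambda_b=V_{b-1}^{-1}R_{b-1}.
\]
Note that $R_0=\sqrt n(\tilde X-\vartheta)$ and $\|Z_b\|\le\kappa:=2\sqrt n/B$. Let
\begin{equation}\label{eq:Q}
Q(\vartheta)=\frac{\gamma_\Gamma(R_0)}{\gamma_V(\eta)}\prod_{b=1}^B(1+\lambda_b^TZ_b)
\end{equation}
if $\mathcal G$ occurs and, for all $b\le B$, the matrix $V_{b-1}$ is positive definite and
$\kappa|\lambda_b|_1<1$. Otherwise let $Q(\vartheta)=0$. The check is passed if
$\Upsilon<Q(\vartheta)$, where $\Upsilon$ is uniform on $(0,1)$.

\medskip
The factors in \eqref{eq:Q} serve two purposes. They are affine in $Z_b$, so that unbiasedness
alone determines their expectation. They also agree to second order with
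$\gamma_{V_b}(R_b)/\gamma_{V_{b-1}}(R_{b-1})$, so that the product nearly telescopes. The first
property gives the following bound.

\begin{theorem}\label{th:dom}
Assume {\rm (F)} and let $\alpha\in[0,1]$. Let $\mathcal A(\Gamma)\subset\R^K$ be any region, jointly
measurable with $\Gamma$, whose $N(0,\Gamma)$-probability is at most $\alpha$ for every $\Gamma$. Then,
for every $n$ and all tuning parameters,
\[
P\big(\sqrt n(\tilde X-\theta_K)\in\mathcal A(\Gamma),\ \Upsilon<Q(\theta_K)\big)\le\alpha .
\]
\end{theorem}

The second property shows that the check is eventually passed, even simultaneously for all
plausible candidates. For $x\ge1$ let
\[
\mathcal C=\{\vartheta\in[-1,1]^K:\|\bar X-\vartheta\|\le\sqrt{2x/B}\},\qquad
Q_0=\inf_{\vartheta\in\mathcal C}Q(\vartheta).
\]
Our asymptotic assumption is as follows.
\begin{itemize}
\item[(A)] Model (R) holds, with $y_0^{(g)}=y^{(g)}$ if the blocks are planned. Moreover,
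\[
\frac m{\log n}\to\infty,\qquad \frac K{m\log n}\to\infty,\qquad \varepsilon^2\log K\to0,\qquad
\frac{B_0}B\to0,
\]
and $Km/\varepsilon^2\le n^{1/10}$ and $B_0\ge\sqrt n$ for large $n$.
\end{itemize}
One choice, which does not depend on the distribution, is $m\sim\log^2n$, $K\sim\log^4n$,
$\varepsilon\sim1/\log n$ and $B_0\sim B/\log n$. From now on $T:D[0,t]\to\R$ is a measurable functional
with $|T(f)-T(h)|\le\|f-h\|$.

\begin{theorem}\label{th:asy}
Assume {\rm (A)} and $x=O(\log n)$. Then
\begin{itemize}
\item[(a)] $P(\Upsilon<Q_0)\to1$,
\item[(b)] $\sqrt n\|\bar\theta-\hat\theta\|+\|\eta\|\prob0$, and hence
$\|\sqrt n(\tilde X-\theta_K)-W_n\|\prob0$,
\item[(c)] the conditional law of $T(W^*)$ converges weakly, in probability, to the law of $T(U)$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) Theorem~\ref{th:dom} has no error term and makes no demand on the shape of the region. The
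pilot estimate $\Gamma$ need not even be accurate. A poor estimate costs power, but cannot affect
the level.\\[.5ex]
(b) A single value $Q(\vartheta)$ is computed by $B$ rank-one updates of $\Gamma^{-1}$. The infimum
$Q_0$ may be replaced, in all statements of this paper, by the closed-form lower bound of
Lemma~\ref{lem:Q}.
\end{remark}

\section{Confidence Bands and Two-Sample Tests for CIFs}\label{sec:tests}

We now return to the ordinary Aalen-Johansen process on the whole interval. Only its critical
value will be changed. Fix $\alpha\in(0,1)$ and put
\[
\delta=\alpha/n,\qquad x=\log\{8(n+K)/\delta\}.
\]
Let $c^*$ be the conditional $(1-\alpha+\delta)$-quantile of $T(W^*)$. Oscillations between grid
points are accounted for by
\[
\omega=\sum_g\Big(2\sqrt{mxD^{(g)}}+\frac{mx+1}{\sqrt n}\Big),\qquad
D^{(g)}=\max_{k}\big\{\bar F^{(g)}(s_k)-\bar F^{(g)}(s_{k-1})\big\}.
\]
The new critical value is
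\begin{equation}\label{eq:crit}
\hat c_n=c^*+\omega+\|\sqrt n(\hat\theta-\bar\theta)-\eta\|\quad\text{if }\Upsilon<Q_0,
\qquad \hat c_n=\infty\quad\text{otherwise}.
\end{equation}
Let $c_n^W$ be the critical value for $T$ from Lin's wild bootstrap. In limit statements we suppose
that the distribution function of $T(U)$ is continuous and strictly increasing at its
$(1-\alpha)$-quantile $c$, so that $c_n^W\prob c$. Our main result reads as follows.

\begin{theorem}\label{th:main}
Under {\rm (F)} we have, for every $n$,
\[
P\big(T(W_n)>\hat c_n\big)\le\alpha .
\]
Under {\rm (A)} we have $\hat c_n-c_n^W\prob0$, and the probability above tends to $\alpha$.
\end{theorem}

For two groups consider the hypotheses
\[
H_=:\{F_1^{(1)}=F_1^{(2)}\text{ on }[0,t]\},\qquad H_\le:\{F_1^{(1)}\le F_1^{(2)}\text{ on }[0,t]\}.
\]
With a probability density $\rho$ on $[0,t]$, admissible functionals include $\|f\|$,
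$(\int\rho f^2)^{1/2}$, $\sup f$ and $\int\rho f$. The last two are non-decreasing in $f$. Put
\[
\varphi_n=\one\{T(\sqrt n\hat\theta)>\hat c_n\},\qquad
\varphi_n^W=\one\{T(\sqrt n\hat\theta)>c_n^W\}.
\]
For $H_=$ there is a simpler test $\varphi_n^=$, which evaluates $Q$ only once. It rejects if all
blocks are complete and either $0\notin\mathcal C$, or both $T(\sqrt n\tilde X)>c^*$ and
$\Upsilon<Q(0)$.

\begin{corollary}\label{cor}
(a) Let $T=\|\cdot\|$. Under {\rm (F)} the band $\hat\theta\pm\hat c_n/\sqrt n$ covers $\theta$ on
$[0,t]$ with probability at least $1-\alpha$. Under {\rm (A)} its width differs from that of Lin's band
by $o_P(n^{-1/2})$.\\[.5ex]
(b) Under {\rm (F)} the tests $\varphi_n$ and $\varphi_n^=$ have level at most $\alpha$ on $H_=$. If
$T$ is non-decreasing, $\varphi_n$ has level at most $\alpha$ on $H_\le$.\\[.5ex]
(c) Under {\rm (A)} and $H_=$, and under all alternatives contiguous to such a model,
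$\E|\varphi_n-\varphi_n^W|+\E|\varphi_n^=-\varphi_n^W|\to0$. Under {\rm (A)} the test $\varphi_n^=$ is
consistent whenever $\theta\ne0$, and $\varphi_n$ is consistent whenever
$T(\sqrt n\hat\theta)\prob\infty$.
\end{corollary}

For the Pepe statistic $\int\rho\hat\theta$, the case treated by Dobler and Pauly (2014), the grid, the
pilot and the check are all dispensable. Use fixed blocks with $B_0=0$. In a given block and group
let $\tau$ be the infimum of the times in $(0,t]$ at which the risk set is empty, with $\tau=t$ if
there is none. With the block's Kaplan-Meier estimator $\hat S_b$ define
\[
F_b^-(s)=\hat F_b(s\wedge\tau),\qquad F_b^+(s)=F_b^-(s)+\hat S_b(\tau)\one\{s>\tau\},
\]
and put $\Delta_b=\int\rho\,(F_b^{-(1)}-F_b^{+(2)})$. For i.i.d.\ standard exponential
$E_0,\dots,E_B$ let
\[
\hat p_n=P\Big(\sum_{b=1}^BE_b\Delta_b\le E_0\ \Big|\ \text{data}\Big).
\]
This is the Bayesian bootstrap of Rubin (1981), applied to the blocks and one least favourable
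extra block, as in Gaffke's test.

\begin{theorem}\label{th:pepe}
Under {\rm (I)} and $\int\rho\theta\le0$, in particular on $H_\le$, we have
$P(\hat p_n\le\alpha)\le\alpha$ for all $n$ and $\alpha$. Suppose that {\rm (R)} holds,
$m/\log n\to\infty$ and $m/\sqrt n\to0$. If $\int\rho\theta>0$, then $\hat p_n\prob0$. If
$\int\rho\theta=0$ and $\sigma^2=Var(\int\rho U)>0$, then
\[
\hat p_n=1-\Phi\Big(\frac{\sqrt n}{\sigma}\int\rho\hat\theta\Big)+o_P(1).
\]
\end{theorem}

\begin{remark}
(a) The test $\one\{\hat p_n\le\alpha\}$ is thus asymptotically equivalent to the studentized tests
of Dobler and Pauly (2014, Theorem~4.1).\\[.5ex]
(b) In Theorem~\ref{th:main}, bands and hypotheses on a subinterval are covered by letting $T$ depend
on that subinterval only.\\[.5ex]
(c) The randomization in \eqref{eq:crit} can be removed at an arbitrarily small cost. Fix
$q\in(0,1)$, order the individuals of each group at random, and compute $\hat c_n$ at level
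$q\alpha$. Let $\check c_n$ be the conditional $q$-quantile of $\hat c_n$ given the data. On
$\{T(W_n)>\check c_n\}$ the conditional probability of $\{T(W_n)>\hat c_n\}$ is at least $q$. Hence
$P(T(W_n)>\check c_n)\le\alpha$ by Markov's inequality.
\end{remark}

\section{Limitations of Finite Sample Inference}\label{sec:lim}

Fixed blocks are asymptotically lossless for every $y$, but need independent individuals. Planned
blocks are valid in all of (M), but are tuned to one $y$. No method has both advantages.

\begin{theorem}\label{th:adapt}
Consider one group, $T(f)=f(t)$ and $\alpha\in(0,1)$. Let $c_n$ be any sequence of possibly
randomized critical values with $c_n-c_n^W\prob0$ in every model {\rm (R)} with $Var(U(t))>0$. Then
there are fixed hazards and right-censoring schemes satisfying {\rm (M)} under which
\[
\lim_{n\to\infty}P(T(W_n)>c_n)>\alpha .
\]
\end{theorem}

The proof uses the convergence of $c_n$ for only two censoring patterns and switches between them
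in mid-study. This is the mechanism known from sample size re-estimation (Proschan and Hunsberger,
1995). Under the switching scheme $Y/n$ has no deterministic limit, so the known consistency
theorems for the wild bootstrap are not contradicted.

One might also hope for a test of size exactly $\alpha$ on $H_=$, such as a randomized permutation
test provides under exchangeability. Let $\mathcal M$ be the random censorship model without
truncation. In $\mathcal M$ the individuals are i.i.d.\ within groups, and the censoring time is
independent of the competing risks process, with a hazard $\alpha_0^{(g)}$ integrable on $[0,t]$.

\begin{theorem}\label{th:similar}
Fix $n_1$ and $n_2$. If a possibly randomized test $\varphi$ satisfies $\E\varphi=\alpha$ on
$\mathcal M\cap H_=$, then $\E\varphi=\alpha$ on all of $\mathcal M$.
\end{theorem}

\begin{remark}
Every point of $\mathcal M\cap H_=$ is a total variation limit of alternatives. An unbiased test is
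therefore similar, and so it is trivial as well. The use of polynomial identities to study similar
tests is in the spirit of Linnik (1968).
\end{remark}

\section{Discussion and Outlook}\label{sec:dis}

With independent individuals, a guaranteed level for bands and two-sample tests of CIFs costs
nothing to first order. In particular, a non-pivotal limit is no obstacle to a finite sample
guarantee. What does cost something is censoring that reacts to the outcomes of other individuals
(Theorem~\ref{th:adapt}), and constant size cannot be had at all (Theorem~\ref{th:similar}).

Our power statements are asymptotic, and we have not run simulations. In small samples the check
may often fail, in which case the band is uninformative. The bound of Lemma~\ref{lem:Q} is crude
and becomes useful only for very large $n$. The test of Theorem~\ref{th:pepe} has no check and one
tuning parameter, which makes it the natural candidate for moderate samples. It remains open how
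fast a critical value of guaranteed level can approach Lin's, and whether the blocks can be avoided.

\section{Appendix}

Throughout, $C$ denotes constants that do not depend on $n$ or on the tuning parameters.

\pf{Lemma~\ref{lem:blocks}}
For a fixed block let $Y_b$ and $N_{j;b}$ be the sums of $Y_i$ and $N_{j;i}$ over its members from
the group at hand. For planned blocks attach to every place two Poisson processes with intensities
$\alpha_1,\alpha_2$, independent of everything else, and add their histories to the filtration. Credit
their jumps to the block while the place is vacant. The seating of the individuals is predictable.
Hence the resulting processes $N_{j;b}$ have intensities $Y_b\alpha_j$ with the deterministic function
$Y_b=\lfloor m_gy_0\rfloor$, and they have no common jumps. The components of a multivariate counting
process with deterministic intensities are independent Poisson processes (Watanabe's theorem;
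Br\'emaud, 1981, Chapter~II). In both cases, therefore, different blocks are independent, and the
$M_{j;b}=N_{j;b}-\int Y_b\,dA_j$ are orthogonal square integrable martingales.

Let $J_b=\one\{Y_b>0\}$ and $0/0=0$, and define
\[
dA_j^\circ=\frac{J_b}{Y_b}\,dN_{j;b}+(1-J_b)\,dA_j,\qquad
dS^\circ=-S^\circ_-\,d(A_1^\circ+A_2^\circ),\qquad dF^\circ_{j;b}=S^\circ_-\,dA_j^\circ,
\]
with $S^\circ(0)=1$ and $F^\circ_{j;b}(0)=0$. The jumps of $A_1^\circ+A_2^\circ$ are at most one. So
$S^\circ$, $F^\circ_{1;b}$ and $F^\circ_{2;b}$ are non-negative and sum to one. The function
$F_b^\circ:=F^\circ_{1;b}$ is non-decreasing and equals $\hat F_b$ if the block is complete.

For $u\le s$ put $\pi(u,s)=\{F_1(s)-F_1(u)\}/S(u)\in[0,1]$ and $k_j(u,s)=\one\{j=1\}-\pi(u,s)$. For a
pair $M=(M_1,M_2)$ of martingales and a predictable $H$ write
\[
\mathcal I(H,M)(s)=\sum_{j=1}^2\int_0^sk_j(u,s)H(u)\,dM_j(u).
\]
As a function of $u$, $\pi$ is continuous with $d\pi=-dA_1+\pi\,dA$. The process
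$F_b^\circ(u)+S^\circ(u)\pi(u,s)$ runs from $F_1(s)$ at $u=0$ to $F_b^\circ(s)$ at $u=s$. Integration by
parts yields the Duhamel formula of Aalen and Johansen (1978),
\begin{equation}\label{eq:duh}
F_b^\circ-F_1=\mathcal I(S^\circ_-J_b/Y_b,M_b).
\end{equation}
The integrands are bounded by one, so the right side has mean zero.\qed

\medskip
Below, a circle marks a quantity computed from the $F_b^\circ$ in place of the $\hat F_b$, with the
completeness requirement removed from $\mathcal G$. If all blocks are complete, circled and uncircled
quantities agree.

\pf{Theorem~\ref{th:dom}}
Work with the circled quantities at $\vartheta=\theta_K$, and condition on the $\sigma$-field
$\mathcal P$ generated by the $F_b^\circ$ of the pilot blocks. Then $\Gamma^\circ$ is fixed, and the
$Z_b^\circ$ are independent with mean zero and $\|Z_b^\circ\|\le\kappa$. For $w\in\R^K$ put
$\lambda_b(w)=(V_{b-1}^\circ)^{-1}(w-\sum_{i<b}Z_i^\circ)$ and
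\[
L(w)=\prod_{b=1}^B\one\{V_{b-1}^\circ\succ0,\ \kappa|\lambda_b(w)|_1<1\}
\big(1+\lambda_b(w)^TZ_b^\circ\big).
\]
Each factor is non-negative. Its indicator and $\lambda_b(w)$ depend on
$Z_1^\circ,\dots,Z_{b-1}^\circ$ only. Successive conditioning gives $\E(L(w)\mid\mathcal P)\le1$.

Let $\xi'=\sum_bZ_b^\circ$ and $\xi=\xi'+\eta^\circ=\sqrt n(\tilde X^\circ-\theta_K)$. Given all blocks,
on $\mathcal G^\circ$ the vector $\xi$ has density $w\mapsto\gamma_{V^\circ}(w-\xi')$. Since
$R_{b-1}^\circ=\xi-\sum_{i<b}Z_i^\circ$, we have there
\[
Q^\circ(\theta_K)=\gamma_{\Gamma^\circ}(\xi)L(\xi)/\gamma_{V^\circ}(\xi-\xi').
\]
The conditional probability of passing the check is at most $Q^\circ(\theta_K)$. Thus the density of
$\xi$ cancels, and Tonelli's theorem gives, for every Borel set $\mathcal A$,
\begin{equation}\label{eq:dom}
P\big(\xi\in\mathcal A,\ \Upsilon<Q^\circ(\theta_K)\mid\mathcal P\big)
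\le\int_{\mathcal A}\gamma_{\Gamma^\circ}(w)\,\E(L(w)\mid\mathcal P)\,dw
\le\int_{\mathcal A}\gamma_{\Gamma^\circ}(w)\,dw .
\end{equation}
Take $\mathcal A=\mathcal A(\Gamma^\circ)$. On the event in the theorem all blocks are complete, so
that event is contained in the one in \eqref{eq:dom}.\qed

\pf{Theorem~\ref{th:asy}}
By Lemma~\ref{lem:lin}(a) below we may use the circled quantities. The vectors $X_b^\circ$ are
i.i.d.\ in $[-1,1]^K$. Each entry of $\hat C_0^\circ-\hat C^\circ$ therefore has $L_2$-norm at most
$C/\sqrt{B_0}$. With $h=Km/\varepsilon^2\le n^{1/10}$, the operator norm of
$m(\hat C_0^\circ-\hat C^\circ)/\varepsilon^2$ is $O_P(h/\sqrt{B_0})=o_P(1)$. Hence, with probability
tending to one, $\mathcal G$ occurs and $V\preceq3\varepsilon^2I_K$. It follows that
$\|\eta\|=O_P(\varepsilon\sqrt{\log K})=o_P(1)$ and $|\eta|=O_P(\sqrt K)$.

Together with Lemma~\ref{lem:lin}(c) this proves the first claim of (b). For the second, note that
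$W_n$ and its restriction to the grid differ by $o_P(1)$, because $K\to\infty$ and the limit in
\eqref{eq:clt} is continuous.

For (a), observe that $\sum_b\E|Z_b^\circ|^2\le4Km$ at $\vartheta=\theta_K$. By Doob's inequality all
partial sums of these vectors are uniformly $O_P(\sqrt{Km})$, and centering at their mean preserves
this bound. In the notation of Lemma~\ref{lem:Q} we obtain $r=O_P(\sqrt{Km\log n})$ and
$\beta=O_P(h\sqrt{\log n/B})$. As $B\ge n^{9/10}$ for large $n$,
\[
B\beta^3=O_P\big(n^{3/10-9/20}\log^{3/2}n\big)=o_P(1).
\]
The lower bound of that lemma thus tends to one in probability, which proves (a).

For (c), use (a) with $x=\log n$. Hoeffding's (1963) inequality gives
\begin{equation}\label{eq:cube}
P(\theta_K\notin\mathcal C^\circ)\le2Ke^{-x},
\end{equation}
so $e_n:=P(\Upsilon\ge Q^\circ(\theta_K)\mid\mathcal P)\prob0$. Apply \eqref{eq:dom} to a set and to its
complement. This shows that the conditional law of $\xi$ given $\mathcal P$ is within total variation
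distance $e_n$ of $N(0,\Gamma^\circ)$. Now $T(\xi)=T(\xi')+o_P(1)$, the vector $\xi'$ is independent of
$\mathcal P$, and $T(\xi')\dist T(U)$ by (b). This proves (c).\qed

\begin{lemma}\label{lem:lin}
Assume {\rm (R)}, $m/\log n\to\infty$ and $B_0/B\to0$. For planned blocks assume also $y_0=y$ and
$B_0\ge\sqrt n$. Then the following holds in each group, with $M_j=N_j-\int Y\,dA_j$.\\[.5ex]
(a) All blocks are complete with probability tending to one.\\[.5ex]
(b) For large $n$, $\E\|F_b^\circ-F_1-m_g^{-1}\mathcal I(S/y,M_b)\|^2\le C/m^2$.\\[.5ex]
(c) Both $\bar F-F_1$ and $\hat F_1-F_1$ equal $n_g^{-1}\mathcal I(S/y,M)+o_P(n^{-1/2})$, uniformly on
$[0,t]$.
\end{lemma}

\pf{Lemma~\ref{lem:lin}}
Note that $m_g\sim p_gm$ and $Bm_g/n_g\to1$.

(a) The proportion at risk in an i.i.d.\ sample is a difference of two empirical distribution
functions. By the Dvoretzky-Kiefer-Wolfowitz inequality a fixed block is incomplete with
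probability at most $Ce^{-m/C}=o(1/n)$. The same inequality gives $\|Y/n_g-y\|=O_P(n^{-1/2})$. Planned
blocks have in total at most $n_gy(u)\{1-B_0/(B+2B_0)\}$ places at time $u$, and
$\sqrt nB_0/B\ge m\to\infty$. So all places are filled with probability tending to one, and each block
has at least one place for large $n$.

(b) We have $k_j(u,s)=a_j(u)-F_1(s)/S(u)$ with bounded functions $a_j$ and $1/S$. Hence
$\mathcal I(H,M)(s)$ is a martingale minus $F_1(s)$ times another martingale. Doob's inequality and
orthogonality give, for any set of blocks and bounded predictable $H_b$,
\begin{equation}\label{eq:doob}
\E\Big\|\sum_b\mathcal I(H_b,M_b)\Big\|^2\le C\sum_b\int_0^t\E(H_b^2Y_b)\,dA .
\end{equation}
The variable $Y_b(u)\le m_g$ is either binomial with parameters $m_g$ and $y(u)$, or equal to
$\lfloor m_gy(u)\rfloor$. In both cases $\E(Y_b-m_gy)^4\le Cm^2$ and $\E(J_b/Y_b^2)\le C/m^2$; for the
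latter use $J_b/Y_b^2\le6/\{(Y_b+1)(Y_b+2)\}$. By the Cauchy-Schwarz inequality,
\[
\E(J_b/Y_b)\le C/m,\qquad \E\{J_b(Y_b-m_gy)^2/Y_b\}\le C .
\]
The first bound, \eqref{eq:duh} and its analogue for the second risk imply
$\E\|S^\circ-S\|^2\le C/m$. For $H_b=S^\circ_-J_b/Y_b-S/(m_gy)$ we conclude that
\begin{equation}\label{eq:H}
\E(H_b^2Y_b)\le\frac{2\E\{J_b(Y_b-m_gy)^2/Y_b\}+2m_g\E\|S^\circ-S\|^2}{(m_gy)^2}\le\frac C{m^2}.
\end{equation}
Now (b) follows from \eqref{eq:duh} and \eqref{eq:doob}.

(c) The claim on $\hat F_1$ follows from the arguments for (a) and (b), with the whole group as one
fixed block. By \eqref{eq:doob} and \eqref{eq:H},
\[
n\,\E\Big\|\bar F^\circ-F_1-\frac1{Bm_g}\sum_{b=1}^B\mathcal I(S/y,M_b)\Big\|^2
\le\frac{Cn}{Bm^2}=\frac Cm\to0 .
\]
Let $Y'$ be the number of individuals at risk outside the main blocks, and let $M'$ be their pair of
martingales. If all blocks are complete, then $\sum_{b\le B}M_b=M-M'$. The bounded variable $\|Y'\|/n$
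tends to zero in probability, for fixed and for planned blocks. As in \eqref{eq:doob} we get
$\|\mathcal I(S/y,M')\|=o_P(\sqrt n)$ and $\|\mathcal I(S/y,M)\|=O_P(\sqrt n)$. Since $Bm_g/n_g\to1$,
the claim on $\bar F$ follows.\qed

\begin{lemma}\label{lem:Q}
Let
\[
r=\varepsilon+|\eta|+\sqrt{2Kmx}+\max_{0\le b\le B}\frac{\sqrt n}B\Big|\sum_{i=b+1}^B(X_i-\bar X)\Big|,
\qquad \beta=\frac{4r}{\varepsilon^2}\sqrt{\frac{Km}B}.
\]
On $\mathcal G$ we have $Q_0\ge\one\{\beta\le1/2\}\exp(-2B\beta^3)$.
\end{lemma}

\pf{Lemma~\ref{lem:Q}}
Assume $\beta\le1/2$, fix $\vartheta\in\mathcal C$ and put $d=\sqrt n(\bar X-\vartheta)$. Then
$|d|\le\sqrt{2Kmx}$ and $Z_b=\sqrt n(X_b-\bar X)/B+d/B$. Consequently $|R_b|\le r$ for all $b$, and
$V_B=V-dd^T/B$. As $Km\ge1$ and $\varepsilon\le1$,
\begin{equation}\label{eq:rB}
r^2/B\le\beta^2\varepsilon^4/16\le\varepsilon^2/64 .
\end{equation}
Hence $V_b\succeq V_B\succeq(\varepsilon^2/2)I_K$, and
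$\kappa|\lambda_b|_1\le2\kappa\sqrt K\,r/\varepsilon^2=\beta$. So $Q(\vartheta)$ is given by
\eqref{eq:Q}. Moreover, $a_b=\lambda_b^TZ_b$ and $q_b=Z_b^TV_{b-1}^{-1}Z_b$ satisfy $|a_b|\le\beta$ and
$q_b\le2K\kappa^2/\varepsilon^2\le\beta^2/2$, the latter because $r\ge\varepsilon$.

The rank-one update formulas for the inverse and the determinant yield
\[
\ell_b:=\log\frac{\gamma_{V_b}(R_b)}{\gamma_{V_{b-1}}(R_{b-1})}
=-\frac{\log(1-q_b)+q_b}2+a_b-\frac{(a_b-q_b)^2}{2(1-q_b)}
\le a_b-\frac{a_b^2}2+a_bq_b ,
\]
where we used $-\log(1-q)-q\le q^2$ for $0\le q\le1/2$. Also $\log(1+a)\ge a-a^2/2-|a|^3$ for
$|a|\le1/2$. Therefore $\log(1+a_b)-\ell_b\ge-3\beta^3/2$.

Next let $q=d^TV^{-1}d/B\le1/64$. The same formulas and \eqref{eq:rB} give
\[
\log\frac{\gamma_{V_B}(\eta)}{\gamma_V(\eta)}
=-\frac{\log(1-q)}2-\frac{(d^TV^{-1}\eta)^2}{2B(1-q)}
\ge-\frac{r^4}{B\varepsilon^4}\ge-\frac{B\beta^4}{256}.
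\]
Since $V_0=\Gamma$ and $R_B=\eta$, we arrive at
\[
\log Q(\vartheta)=\sum_{b=1}^B\{\log(1+a_b)-\ell_b\}+\log\frac{\gamma_{V_B}(\eta)}{\gamma_V(\eta)}
\ge-2B\beta^3 ,
\]
as claimed.\qed

\pf{Theorem~\ref{th:main}}
Let $\hat\mu$ be the average of $B$ independent $[0,1]$-valued variables with mean $\mu$. Theorem~1 of
Hoeffding (1963) bounds the probability that $\hat\mu$ lies beyond a point $p$, as seen from $\mu$, by
$\exp\{-B\,\mathrm{KL}(p,\mu)\}$. The Bernoulli divergence satisfies
$\mathrm{KL}(p,\mu)\ge(\sqrt p-\sqrt\mu)^2$. So, with probability at least $1-2e^{-x}$, we have
$|\sqrt{\hat\mu}-\sqrt\mu|\le\sqrt{x/B}$, and then
\begin{equation}\label{eq:hell}
|\hat\mu-\mu|\le2\sqrt{\hat\mu x/B}+x/B .
\end{equation}
In each group add fewer than $n$ deterministic points to the grid, such that the continuous function
$F_1$ increases by at most $1/n$ between neighbours. For every point $s\in[s_{k-1},s_k)$ of this
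refined grid apply \eqref{eq:hell} to the variables $F_b^\circ(s_k)-F_b^\circ(s)$, whose average is at
most $D^\circ$. By the monotonicity of $\bar F^\circ$ and $F_1$, the resulting bound extends to all
$s\in[s_{k-1},s_k]$ after adding $1/n$. Combine this with \eqref{eq:cube}. Outside an event of
probability at most $\{4(n+K)+2K\}e^{-x}\le\delta$ we then have
\begin{equation}\label{eq:good}
\theta_K\in\mathcal C^\circ\qquad\text{and}\qquad
\sqrt n\,\|(\bar\theta^\circ-\theta)-(\bar X^\circ-\theta_K)\|\le\omega^\circ .
\end{equation}

Suppose that \eqref{eq:good} holds and $T(W_n)>\hat c_n$. Then $\hat c_n$ is finite, so all blocks are
complete and $\Upsilon<Q_0\le Q(\theta_K)$. Furthermore,
\[
\|W_n-\sqrt n(\tilde X-\theta_K)\|\le\|\sqrt n(\hat\theta-\bar\theta)-\eta\|+\omega=\hat c_n-c^* .
\]
The Lipschitz property gives $T(\sqrt n(\tilde X-\theta_K))>c^*$. The quantile $c^*$ is a function of
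$\Gamma$, so Theorem~\ref{th:dom} bounds the probability of this situation by $\alpha-\delta$. This
proves the first assertion.

Under (A) we have $x=O(\log n)$. Since $\alpha_1$ is bounded and $K\le n^{1/10}$,
Lemma~\ref{lem:lin}(c) gives $D^{(g)}=O_P(1/K)$. Hence $\omega\prob0$. By Theorem~\ref{th:asy} the check
is passed with probability tending to one, the last term in \eqref{eq:crit} vanishes, and
$c^*\prob c$. Thus $\hat c_n\prob c$, and the remaining claims follow from \eqref{eq:clt}.\qed

\pf{Corollary~\ref{cor}}
Part (a) restates Theorem~\ref{th:main}. On $H_=$ we have $\sqrt n\hat\theta=W_n$. On $H_\le$ we have
$T(\sqrt n\hat\theta)\le T(W_n)$ if $T$ is non-decreasing. This proves (b) for $\varphi_n$. The two
ways in which $\varphi_n^=$ can reject have probabilities at most $\delta$ and $\alpha-\delta$ on $H_=$,
by \eqref{eq:cube} and Theorem~\ref{th:dom}.

Under (A) and $H_=$ we have $0\in\mathcal C$ and $\Upsilon<Q_0\le Q(0)$ with probability tending to one.
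Each of the three tests then compares $T(W_n)+o_P(1)$ with $c+o_P(1)$, and $T(U)$ has no atom at $c$.
So they agree with probability tending to one, and contiguity preserves this. The consistency of
$\varphi_n$ follows from $\hat c_n=O_P(1)$, which the preceding proof yields without any assumption on
the law of $T(U)$. That of $\varphi_n^=$ follows from $\|\bar X\|\prob\|\theta\|$ and $x/B\to0$.\qed

\pf{Theorem~\ref{th:pepe}}
Theorem~1 of Vlassis and Thomas (2026) states the following. If $\zeta_1,\dots,\zeta_B$ are
independent and non-negative with means at most one, then the conditional probability of
$\{\sum_b(\zeta_b-1)E_b\le E_0\}$ given the $\zeta_b$ is at most $\alpha$ with probability at most
$\alpha$. Up to time $\tau$ the functions $F_b^\circ$ and $S^\circ$ agree with $\hat F_b$ and $\hat S_b$.
Afterwards $F_b^\circ$ can increase by at most $\hat S_b(\tau)$. Hence $F_b^-\le F_b^\circ\le F_b^+\le1$
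and $\E\Delta_b\le\int\rho\theta\le0$. The first claim follows with $\zeta_b=1+\Delta_b$.

For the limit statements, Lemma~\ref{lem:lin}(a) allows us to replace the $\Delta_b$ by the i.i.d.\
variables $\Delta_b^\circ=\int\rho\hat\theta_b^\circ\in[-1,1]$. If $\int\rho\theta>0$, the conditional
mean of $B^{-1}(\sum_bE_b\Delta_b^\circ-E_0)$ tends to this positive number and the conditional variance
is at most $2/B$. So $\hat p_n\prob0$.

Now let $\int\rho\theta=0$. Lemma~\ref{lem:lin}(c) identifies the covariance of $U$ with that of the
linear terms, and part (b) gives $m\E(\Delta_b^\circ)^2\to\sigma^2$. The conditional variance of
$(\sqrt n/B)\sum_bE_b\Delta_b^\circ$ is $(m/B)\sum_b(\Delta_b^\circ)^2$. It converges to $\sigma^2$ in
probability, because its own variance is $O(m/B)=O(m^2/n)$. The conditional mean is
$\sqrt n\int\rho\hat\theta+o_P(1)$ by Lemma~\ref{lem:lin}(c). All coefficients, including that of $E_0$,
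are bounded by $\sqrt n/B=m/\sqrt n\to0$. Lindeberg's theorem and the uniform convergence of
distribution functions to $\Phi$ complete the proof.\qed

\pf{Theorem~\ref{th:adapt}}
Let $\alpha_1=\alpha_2=1$. In design $0$ nobody is censored. In design $1$ each individual is censored
at $t/2$ with probability $1/2$, independently. Both satisfy (R). Realize them with the same event
times and the same auxiliary randomization, and put
\[
\Xi_n=n^{-1/2}\sum_{j=1}^2\int_0^{t/2}k_j(u,t)\,dM_j(u).
\]
This variable is common to both designs and is known at time $t/2$. After $t/2$ we have
$y=2^{-l}S$ in design $l$. Lemma~\ref{lem:lin}(c) and the central limit theorem give, in design $l$,
\[
(\Xi_n,W_n(t))\dist(\Xi,\ \Xi+\sqrt{2^lv}\,G').
\]
Here $\Xi$ is centered normal and non-degenerate, $v>0$, and $G'$ is standard normal and independent
of $\Xi$. By assumption, $c_n$ converges in design $l$ to the $(1-\alpha)$-quantile $c^{(l)}$ of the
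second component. The functions
\[
\psi_l(z)=1-\Phi\big((c^{(l)}-z)/\sqrt{2^lv}\big),\qquad l=0,1,
\]
satisfy $\E\psi_l(\Xi)=\alpha$ and agree at exactly one point.

Now carry out the censoring of design $1$ if and only if $\psi_1(\Xi_n)>\psi_0(\Xi_n)$. The at-risk
indicators remain predictable, so (M) holds. The observed data are those of design $1$ on this event
and those of design $0$ on its complement. Hence
\[
P(W_n(t)>c_n)\to\E\max\{\psi_0(\Xi),\psi_1(\Xi)\}>\alpha ,
\]
which proves the theorem.\qed

\pf{Theorem~\ref{th:similar}}
The law of one observation is given by the sub-densities $f_0,f_1,f_2$ of censorings and of events of
type 1 and 2 on $(0,t)$, with total mass less than one. Every such triple occurs in $\mathcal M$, with
hazards $f_j/y$, where $y(u)=1-\int_0^u(f_0+f_1+f_2)$. The density of $F_1$ is $f_1/H$, where
$H(u)=\exp(-\int_0^uf_0/y)$.

Fix integers $k>n_1$ and $I\ge1$, and cut $[0,t]$ into $I$ equal stretches. Divide the first two thirds
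of each stretch into $2k+1$ equal cells of the alternating types $2,0,2,\dots,0,2$, and let the last
third be one cell of type $1$. Let $\mathcal L_I$ consist of the laws for which $f_j$ is a positive
constant on each cell of type $j$ and vanishes elsewhere. These laws are parametrized by the values of
$y$ at the right endpoints of the cells, which form an arbitrary strictly decreasing sequence in
$(0,1)$. Denote the values at the left and right ends of the $l$th cell of type $0$ in stretch $i$ by
$a_{il}$ and $b_{il}$, and call them inner variables. The other variables, called outer, are the values
at the ends of the cells of type $1$.

Across stretch $i$ the function $H$ is multiplied by $h_i=\prod_{l=1}^kb_{il}/a_{il}$. On the $i$th cell
of type $1$ the function $F_1$ increases linearly by $P_i/(h_1\cdots h_i)$, where the mass $P_i$ of the
cell depends on the outer variables only. Elsewhere $F_1$ is constant.

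Fix a law in $\mathcal L_I$ for group $2$. For laws of group $1$ in $\mathcal L_I$, the hypothesis $H_=$ is
then equivalent to
\begin{equation}\label{eq:null}
b_{i1}=\nu_i\prod_{l=1}^ka_{il}\Big/\prod_{l=2}^kb_{il},\qquad i=1,\dots,I,
\end{equation}
with positive continuous functions $\nu_i$ of the outer variables. The law of group $2$ solves these
equations. Near this solution all variables other than the $b_{i1}$ can be chosen freely.

The function $\E\varphi-\alpha$ is a polynomial of degree at most $n_1$ in the variables of group $1$. Fix
outer variables near the solution and substitute \eqref{eq:null}. We obtain a Laurent polynomial in the
remaining inner variables. It vanishes on an open set, so all its coefficients are zero. Two distinct
monomials in the inner variables become proportional under the substitution only if their ratio is
$\prod_ih_i^{e_i}$ with integers $e_i$ not all zero. In that case one of them has degree at least
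$k>n_1$. So no terms merge, and $\E\varphi-\alpha$ is the zero polynomial in the inner variables. This
holds for an open set of outer variables. Therefore $\E\varphi=\alpha$ on
$\mathcal L_I\times\mathcal L_I$.

Finally, let both groups have positive continuous sub-densities on $[0,t]$. In each stretch spread the
mass of each type uniformly over the cells of that type. This gives laws in $\mathcal L_I$ whose
sub-densities are bounded uniformly in $I$. As $I\to\infty$, their integrals over every interval converge
to those of the original sub-densities. The joint densities of the sample are thus uniformly bounded,
and their integrals over rectangles converge. Linear combinations of indicators of rectangles are dense
in $L_1$, so $\E\varphi$ converges as well. Hence $\E\varphi=\alpha$ for the given laws. Such laws are dense
in $\mathcal M$ in total variation, which finishes the proof.\qed

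\begin{thebibliography}{99}\small

\bibitem{aj} O.~O. Aalen and S. Johansen (1978). An empirical transition matrix for non-homogeneous
Markov chains based on censored observations. {\it Scand. J. Statist.} 5, 141--150.

\bibitem{abgk} P.~K. Andersen, \O. Borgan, R.~D. Gill and N. Keiding (1993). {\it Statistical Models
Based on Counting Processes.} Springer.

\bibitem{bb} R.~L. Berger and D.~D. Boos (1994). P values maximized over a confidence set for the
nuisance parameter. {\it J. Amer. Statist. Assoc.} 89, 1012--1016.

\bibitem{bdp} J. Beyersmann, S. Di Termini and M. Pauly (2013). Weak convergence of the wild bootstrap
for the Aalen-Johansen estimator of the cumulative incidence function of a competing risk.
{\it Scand. J. Statist.} 40, 387--402.

\bibitem{bick} A. Bick (1995). Quadratic-variation-based dynamic strategies. {\it Management Sci.} 41,
722--732.

\bibitem{blm} D. Bitouz\'e, B. Laurent and P. Massart (1999). A Dvoretzky-Kiefer-Wolfowitz type
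inequality for the Kaplan-Meier estimator. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 35, 735--763.

\bibitem{blu} T. Bluhmki, C. Schmoor, D. Dobler, M. Pauly, J. Finke, M. Schumacher and J. Beyersmann
(2018). A wild bootstrap approach for the Aalen-Johansen estimator. {\it Biometrics} 74, 977--985.

\bibitem{bre} P. Br\'emaud (1981). {\it Point Processes and Queues.} Springer.

\bibitem{dbp} D. Dobler, J. Beyersmann and M. Pauly (2017). Non-strange weird resampling for complex
survival data. {\it Biometrika} 104, 699--711.

\bibitem{dp14} D. Dobler and M. Pauly (2014). How to bootstrap Aalen-Johansen processes for competing
risks? Handicaps, solutions and limitations. arXiv:1401.7801; revised in {\it Electron. J. Statist.} 8.

\bibitem{dp17} D. Dobler and M. Pauly (2017). Approximate tests for the equality of two cumulative
incidence functions of a competing risk. {\it Statistics} 51; arXiv:1402.2209.

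\bibitem{fbp} M.~P. Fay, E.~H. Brittain and M.~A. Proschan (2013). Pointwise confidence intervals for a
survival distribution with small samples or heavy censoring. {\it Biostatistics} 14, 723--736.

\bibitem{fmg} M.~P. Fay, A. Mateja and M.~C. Grieco (2026). Comparing two survival functions at a fixed
timepoint. arXiv:2607.28929.

\bibitem{gaf} N. Gaffke (2005). Three test statistics for a nonparametric one-sided hypothesis on the
mean of a nonnegative variable. {\it Math. Methods Statist.} 14, 451--467.

\bibitem{hoe} W. Hoeffding (1963). Probability inequalities for sums of bounded random variables.
{\it J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem{hzr} B. Hultberg, D. Zachariah and A.~H. Ribeiro (2026). Anytime valid confidence bands for
distribution functions. arXiv:2610.36149.

\bibitem{lin} D.~Y. Lin (1997). Non-parametric inference for cumulative incidence functions in competing
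risks studies. {\it Stat. Med.} 16, 901--910.

\bibitem{lrkl} M. Lin, G. Rempala, E. Kenah and Q. Lin (2026). Simultaneous confidence bands for
cumulative hazard via exchangeable bootstrap and box calibration. arXiv:2606.30982.

\bibitem{linnik} Yu.~V. Linnik (1968). {\it Statistical Problems with Nuisance Parameters.} American
Mathematical Society.

\bibitem{mr} D. Martinez-Taboada and A. Ramdas (2026). Gaussian-efficient testing by betting on the mean
of bounded data. arXiv:2608.21694.

\bibitem{ming} J. Ming, A. Ramdas, Y. Shen, R. Wang and I. Waudby-Smith (2026). A triply efficient
finite-sample confidence interval for bounded means. arXiv:2607.18661.

\bibitem{ph} M.~A. Proschan and S.~A. Hunsberger (1995). Designed extension of studies based on
conditional power. {\it Biometrics} 51, 1315--1324.

\bibitem{rw} J.~P. Romano and M. Wolf (2000). Finite sample nonparametric inference and large sample
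efficiency. {\it Ann. Statist.} 28, 756--778.

\bibitem{rub} D.~B. Rubin (1981). The Bayesian bootstrap. {\it Ann. Statist.} 9, 130--134.

\bibitem{vt} N. Vlassis and P.~S. Thomas (2026). An exact distribution-free test for means of
nonnegative random variables. arXiv:2607.08415.

\bibitem{wr} I. Waudby-Smith and A. Ramdas (2024). Estimating means of bounded random variables by
betting. {\it J. R. Stat. Soc. Ser. B} 86, 1--27.

\end{thebibliography}

\end{document}
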